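\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\usepackage[compact]{titlesec}
\titleformat{\subsection}[runin]{\normalfont\bfseries}{\thesubsection}{0.5em}{}
\titlespacing{\section}{0pt}{*4}{*2}
\titlespacing{\subsection}{0pt}{*3}{*1}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\RR}{\mathcal{R}}

\begin{document}

\title{Tur\'an Problems and Heavy Pairs:\\ A Short Proof for Paths and Cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the linear path $P_k$ and the linear cycle $C_k$ there are $k$ edges, consecutive edges have one common vertex, and all other pairs of edges are disjoint. For $r\ge3$, $k\ge4$ and large $n$, Kostochka, Mubayi and Verstra\"ete found the largest $r$-graphs on $n$ vertices with no $P_k$, and those with no $C_k$. Their theorem completed work of F\"uredi, Jiang and Seiver and of F\"uredi and Jiang.

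We give a short proof of the whole theorem, including the extremal $r$-graphs and the exceptional case of $C_4$ in triple systems. Paths and cycles are treated together. The main step is a downward induction on the number of neighbors common to many $(r-1)$-sets. Neither the Regularity Lemma nor the delta system lemma is used.
\end{abstract}

\section{Introduction}

We identify an {\em $r$-graph} with its set of edges, each edge being a set of $r$ vertices. For a family $\mathcal F$ of $r$-graphs, $\ex_r(n,\mathcal F)$ is the largest size of an $r$-graph on $n$ vertices that is {\em $\mathcal F$-free}, meaning that it has no subgraph isomorphic to a member of $\mathcal F$. An $\mathcal F$-free $r$-graph of this size is {\em extremal for} $\mathcal F$. Braces are omitted when $\mathcal F$ has one member. The purpose of this paper is to simplify the determination of these numbers for linear paths and cycles.

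\subsection{Definitions of paths and cycles.}
It is convenient to allow edges of different sizes. A {\em path of length $m\ge1$} is a sequence $e_1,\dots,e_m$ of sets, each of size at least two, in which consecutive sets share exactly one vertex and all other pairs are disjoint. It has {\em ends} $u\ne v$ if $u\in e_1$, $v\in e_m$, and neither vertex lies in a second member. A {\em cycle of length $m\ge3$} is defined in the same way from a cyclic sequence, with no vertex in three members. The $r$-uniform path and cycle of length $m$ are $P_m$ and $C_m$, and $2P_1$ consists of two disjoint $r$-sets.

\subsection{The extremal function for paths and cycles.}
The problem for graph paths goes back to Erd\H os and Gallai~\cite{EG}. For hypergraphs, the first cases concern two edges.

\begin{proposition}\label{two}
Let $r\ge3$ and let $m$ be sufficiently large.

$(a)$ {\rm (Erd\H os, Ko and Rado~\cite{EKR})} $\ex_r(m,\{P_2,2P_1\})=\binom{m-2}{r-2}$.

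$(b)$ {\rm (Frankl~\cite{Fr})} If $r\ge4$, then $\ex_r(m,P_2)=\binom{m-2}{r-2}$, and an extremal $r$-graph consists of all $r$-sets containing a fixed pair.

$(c)$ {\rm (Erd\H os and S\'os, see~\cite{Fr})} $\ex_3(m,P_2)=\max\{m-2,4\lfloor m/4\rfloor\}$.
\end{proposition}

Frankl and F\"uredi~\cite{FF} solved the problem for $C_3$ and large $n$. With the delta system method, F\"uredi, Jiang and Seiver~\cite{FJS} solved it for paths when $r\ge4$, and F\"uredi and Jiang~\cite{FJ} for cycles when $r\ge5$. Kostochka, Mubayi and Verstra\"ete~\cite{KMV} then covered all $r\ge3$ by sampling from the shadow. The surveys~\cite{Ku,MV} describe both methods, and the second has been developed further in~\cite{BGM,LSY}. We know of no proof other than that of~\cite{KMV} which covers all $r\ge3$.

For $L\subset[n]=\{1,\dots,n\}$, write $S_L^r(n)$ for the family of $r$-subsets of $[n]$ that meet $L$.

\begin{theorem}[Kostochka, Mubayi and Verstra\"ete~\cite{KMV}]\label{main}
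Let $r\ge3$, $k\ge4$, $\ell=\lfloor\frac{k-1}2\rfloor$ and $F\in\{P_k,C_k\}$. Put
\[
\RR=\begin{cases}\{P_1\}&\text{if $k$ is odd,}\\ \{P_2\}&\text{if $F=C_4$,}\\ \{P_2,2P_1\}&\text{otherwise.}\end{cases}
\]
For sufficiently large $n$,
\[
\ex_r(n,F)=\binom nr-\binom{n-\ell}r+\ex_r(n-\ell,\RR).
\]
The extremal $r$-graphs on $[n]$ are exactly those of the form $S_L^r(n)\cup B$, where $|L|=\ell$ and $B$ is extremal for $\RR$ on $[n]-L$.
\end{theorem}

{\bf Remarks.}

(1) If $k$ is odd, the last term is $0$ and $B=\emptyset$. If $k$ is even, Proposition~\ref{two} shows that the last term is $\binom{n-\ell-2}{r-2}$ and that $B$ is extremal for $\{P_2,2P_1\}$, except when $F=C_4$ and $r=3$. In that case the last term is $\max\{n-3,4\lfloor\frac{n-1}4\rfloor\}$. This is the form in which the theorem appears in~\cite{KMV}.

(2) We quote only Hall's Theorem, supersaturation for partite hypergraphs (Proposition~\ref{supersat}), and Proposition~\ref{two}. The last of these is also quoted in~\cite{KMV}, and is needed to evaluate the formula. Apart from that evaluation, we use only its consequence $\ex_r(n,P_2)=O(n^{r-2})$.

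\subsection{The proof and its sources.}
The main step, Theorem~\ref{asym}, says that in an $F$-free $r$-graph all but $o(n^{r-1})$ edges contain an $(r-1)$-set of degree at most $\ell$. We prove by downward induction on $j$ that few of the $(r-1)$-subsets of the exceptional edges have $j$ prescribed neighbors. The induction hypothesis says that no further neighbor is common to many of these sets. Consequently, on a random path or cycle formed by them, each further neighbor is wanted by at most two sets, and Hall's Theorem applies at once.

This induction replaces the separate list-coloring lemmas for paths and cycles in~\cite[Section~4]{KMV}. It also removes the need for the bound on hypergraphs of bounded codegree~\cite[Proposition~3.8]{KMV}, which for $r=3$ is taken from a theorem of S\'ark\"ozy and Selkow proved with the Regularity Lemma. For stability, one inequality replaces the deletion process that constructs a superfull subgraph. For the exact result, a fixed degree threshold replaces the system of auxiliary $(r-2)$-sets, and the theorem of Keevash, Mubayi and Wilson~\cite{KMW} is no longer needed.

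Several ideas are borrowed. From~\cite{KMV} we take the order of the argument, the use of neighborhoods as lists of colors together with Hall's Theorem, the distinction between frequent and rare colors, and the splitting of one edge into two to change the length of a cycle. Lemma~\ref{full} is their Lemmas~3.1 and~3.2. Claim~2 below adapts their Lemma~3.5, and Lemma~\ref{residual} and Claim~4 adapt Claims~3 and~6 of their Section~6.3. (Numbers refer to the arXiv version.) Our heavy pairs are essentially the two-element kernels of~\cite{FJ,FJS}, and the count in Claim~1 is in the spirit of the weight method of~\cite{FF}. All the borrowed lemmas are proved here.

\subsection{Organization.}
Section~\ref{notation} introduces heavy pairs, and Section~\ref{heavy} uses them to build paths and cycles. Section~\ref{random} contains the sampling lemma. Theorem~\ref{main} is proved in Section~\ref{proof} in three parts: asymptotics, stability and the exact result.

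\section{Notation and terminology}\label{notation}

\subsection{General notation.}
From now on $r,k,\ell,F,\RR$ are as in Theorem~\ref{main}, $K=rk$, and $H$ is an $F$-free $r$-graph on $[n]$. Asymptotic notation refers to an arbitrary sequence of such $H$ with $n\to\infty$, and $n$ is always assumed large. {\em Almost all} $(r-1)$-sets means all but $o(n^{r-1})$ of them.

We write $xy$ for $\{x,y\}$, $f+x$ for $f\cup\{x\}$, and $e-x$ for $e\setminus\{x\}$. The {\em degree} $d(S)$ of a set $S$ is the number of edges of $H$ containing it. The {\em neighborhood} of an $(r-1)$-set $f$ is $N(f)=\{x: f+x\in H\}$. The $(r-1)$-subsets of an edge are its {\em sub-edges}, and the {\em shadow} $\partial G$ of an $r$-graph $G$ is the set of sub-edges of its edges. The edges of $H$ that avoid a set $A$ form $H-A$.

\subsection{Heavy pairs.}
The following pairs can be used in place of edges.

\begin{definition}
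A pair $p$ of vertices is {\em light} if there is a set $T(p)$ of at most $K$ vertices, disjoint from $p$, that meets every edge of $H$ containing $p$. Otherwise $p$ is {\em heavy}. A path or cycle is {\em mixed} if each of its members is an edge of $H$ or a heavy pair.
\end{definition}

We fix one set $T(p)$ for each light pair $p$, and note that
\begin{equation}\label{light}
d(p)\le Kn^{r-3}\quad\text{for every light pair } p.
\end{equation}
A {\em mixed copy of $F$} is a mixed path of length $k$ if $F=P_k$, and a mixed cycle of length $k$ if $F=C_k$. It has at most $K$ vertices, so any heavy pair in it can be replaced by an edge of $H$ that contains this pair and no other vertex of the copy. Doing this for one pair at a time produces a copy of $F$ in $H$. Hence
\begin{equation}\label{nomixed}
\text{there is no mixed copy of } F.
\end{equation}

\section{Cycles and paths from heavy pairs}\label{heavy}

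\subsection{Full subgraphs.}
We first bound every subgraph of $H$ in terms of its shadow.

\begin{lemma}\label{full}
Every $G\subset H$ satisfies $|G|\le K|\partial G|$.
\end{lemma}

\begin{proof}
As long as some $(r-1)$-set lies in at least one and at most $K$ of the remaining edges of $G$, delete those edges. If $|G|>K|\partial G|$, we are left with a non-empty $G'$ in which every sub-edge lies in more than $K$ edges. Let $p$ be a pair in an edge $e\in G'$, and let $T$ be a set of at most $K$ vertices disjoint from $p$. We can exchange the vertices of $e\cap T$, one at a time, for vertices outside $T$ while staying in $G'$. So $p$ lies in an edge of $G'$ that avoids $T$. In particular, $p$ is heavy.

The graph of these pairs contains a triangle. Given a cycle of length at most $k$ in this graph and a pair $xy$ of the cycle, take an edge of $G'$ containing $xy$ and no other vertex of the cycle. If $z$ is a third vertex of that edge, replacing $xy$ by $xz,zy$ lengthens the cycle by one. Thus there are cycles of heavy pairs of lengths $k$ and $k+1$, and the latter contains a path of length $k$. This contradicts~\eqref{nomixed}.
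\end{proof}

\subsection{Completing a short path.}
For $A\subset[n]$, let $U(A)$ be the set of vertices $u\notin A$ such that $ux$ is heavy for every $x\in A$.

\begin{lemma}\label{close}
Suppose $1\le|A|\le\ell$ and $|U(A)|\ge K$. Then no mixed path of length $k-2|A|$ avoids $A$ and has both ends in $U(A)$.
\end{lemma}

\begin{proof}
Let $A=\{x_1,\dots,x_j\}$, and suppose such a path has ends $u,v$. It has at most $K-j$ vertices, so there are distinct $w_1,\dots,w_j\in U(A)$ outside it. Appending the heavy pairs $vx_1,x_1w_1,w_1x_2,\dots,x_jw_j$ gives a mixed path of length $k$. Using $u$ in place of $w_j$ gives a mixed cycle of length $k$. One of these contradicts~\eqref{nomixed}.
\end{proof}

\begin{lemma}\label{residual}
Suppose $|L|=\ell$ and $|U(L)|\ge K$. Then the edges of $H-L$ with at least two vertices in $U(L)$ form an $\RR$-free $r$-graph. In particular, there are $O(n^{r-2})$ of them.
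\end{lemma}

\begin{proof}
Any $P_1$ or $P_2$ made of these edges has two ends in $U(L)$. So Lemma~\ref{close} excludes $P_1$ if $k=2\ell+1$, and $P_2$ if $k=2\ell+2$.

Now let $k$ be even and $F\ne C_4$, and suppose two of the edges, $e$ and $e'$, are disjoint. Choose $x\in L$, $u\in e\cap U(L)$ and $u'\in e'\cap U(L)$. Then $e,ux,xu',e'$ is a mixed path of length four that avoids $L-x$ and has ends in $U(L)\subset U(L-x)$. This contradicts~\eqref{nomixed} if $F=P_4$, and Lemma~\ref{close} with $A=L-x$ if $k\ge6$.

The last assertion follows from Proposition~\ref{two}, since an $\RR$-free $r$-graph is $P_2$-free.
\end{proof}

\section{Random sampling}\label{random}

An $s$-graph is {\em $s$-partite} if its vertices can be split into $s$ classes so that every edge has one vertex in each class. We use the following standard fact.

\begin{proposition}[Erd\H os~\cite{E}, Erd\H os and Simonovits~\cite{ES}]\label{supersat}
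Let $Q$ be an $s$-partite $s$-graph with $q$ vertices. For every $\varepsilon>0$ there is $\delta>0$ such that, for large $n$, every $s$-graph with $n$ vertices and at least $\varepsilon n^s$ edges contains at least $\delta n^q$ copies of $Q$.
\end{proposition}

For $s\ge2$, every $s$-uniform path or cycle is $s$-partite, with the exception of odd cycles when $s=2$. To see this, properly color the vertices of degree two with two or three colors, and then complete the coloring of each edge.

\begin{lemma}\label{generic}
Fix $\varepsilon>0$ and an $(r-1)$-partite $(r-1)$-graph $Q$. Let $E$ be an $(r-1)$-graph on $[n]$ with $|E|\ge\varepsilon n^{r-1}$. Suppose each $f\in E$ is given sets $\Lambda(f)\subset Z(f)\subset[n]-f$ with $|Z(f)|\le3K$, and that
\[
\max_{c\in[n]}|\{f\in E: c\in\Lambda(f)\}|=o(n^{r-1}).
\]
Then $E$ contains a copy of $Q$ such that, for all edges $f,g$ of the copy,

$(a)$ $Z(f)$ contains no vertex of the copy, and

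$(b)$ $Z(f)\cap\Lambda(g)=\emptyset$ whenever $f\cap g=\emptyset$.
\end{lemma}

\begin{proof}
Choose an injection $V(Q)\to[n]$ uniformly at random. By Proposition~\ref{supersat}, it maps $Q$ into $E$ with probability at least $\delta$. Condition on a given edge of $Q$ being mapped to a given $f\in E$. Each vertex outside this edge lands in $Z(f)$ with probability $O(1/n)$. Only $o(n^{r-1})$ sets $g\in E$ have $\Lambda(g)\cap Z(f)\neq\emptyset$, so each edge disjoint from the given one lands on such a set with probability $o(1)$. Hence the probability of obtaining a copy in $E$ that violates (a) or (b) is $o(1)$, which is less than $\delta$.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{proof}

\subsection{Part I: Asymptotics.}
Call an $(r-1)$-set $f$ {\em small} if $d(f)\le\ell$ and {\em large} otherwise. Let $H_0$, $H_1$ and $H_2$ consist of the edges of $H$ with no small sub-edge, exactly one, and at least two, respectively. Clearly $|H_1|+|H_2|\le\ell\binom n{r-1}$, so the next result gives the asymptotically correct upper bound on $|H|$.

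\begin{theorem}\label{asym}
$|H_0|=o(n^{r-1})$.
\end{theorem}

\begin{proof}
For $A\subset[n]$ and $0\le j\le\ell$, let
\[
E_A=\{f\in\partial H_0: A\subset N(f)\}\qquad\text{and}\qquad\mu_j=\max_{|A|=j}|E_A|.
\]
We prove that $\mu_j=o(n^{r-1})$ for $j=\ell,\ell-1,\dots,0$ in turn. This suffices, since $|H_0|\le K|\partial H_0|=K\mu_0$ by Lemma~\ref{full}.

Suppose the assertion first fails at $j$. Passing to a subsequence, we have a fixed $\varepsilon>0$ and a $j$-set $A$ with $|E_A|\ge2\varepsilon n^{r-1}$. Let $E=\{f\in E_A: f\subset U(A)\}$. If $f\in E_A-E$, then for some $x\in A$ the edge $f+x$ contains a light pair through $x$. By~\eqref{light}, there are $O(n^{r-2})$ such $f$. So $|E|\ge\varepsilon n^{r-1}$, and in particular $|U(A)|\ge K$. Every $f\in E$ is large, so we can choose a {\em list}
\[
\Lambda(f)\subset N(f)-A\qquad\text{with}\qquad|\Lambda(f)|=\ell+1-j.
\]
The elements of the lists are called {\em colors}.

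\medskip
{\bf Case 1: $j=\ell$.} The sets $f\cup\Lambda(f)$ with $f\in E$ give at least $|E|/r$ edges of $H-A$. Each has at least $r-1\ge2$ vertices in $U(A)$, contradicting Lemma~\ref{residual}.

\medskip
In the other two cases $j<\ell$, so every list has at least two colors. A color $c$ is in at most $|E_{A+c}|\le\mu_{j+1}=o(n^{r-1})$ lists, so Lemma~\ref{generic} is available.

\medskip
{\bf Case 2: $j<\ell$, and $F$ is not a $3$-uniform odd cycle.} Apply Lemma~\ref{generic} with $Z(f)=\Lambda(f)$ to find in $E$ a copy $Q$ of the $(r-1)$-uniform version of $F$. Any three edges of $Q$ include two disjoint ones, so by (b) each color is in the lists of at most two edges of $Q$. As each list has at least two colors, any $i$ of these lists together contain at least $i$ colors. By Hall's Theorem, the edges $f\in Q$ can be given distinct colors $c(f)\in\Lambda(f)$. By (a) these lie outside $V(Q)$, so the edges $f+c(f)$ form a copy of $F$ in $H$, a contradiction.

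\medskip
{\bf Case 3: $j<\ell$, $r=3$, and $F=C_k$ with $k$ odd.} The graph $E$ may be bipartite, so we find a cycle of length $k-1$ and split one of its edges. For each $f=xy\in E$ choose a vertex $\alpha=\alpha(f)$, taking $\alpha\in A$ if $A\ne\emptyset$, and with $xy\alpha\in H_0$ if $A=\emptyset$. Let $Z(f)$ consist of $\Lambda(f)$, the vertex $\alpha$, and the set $N(p)-f$ for each light pair $p\in\{x\alpha,y\alpha\}$. By~\eqref{light}, $|Z(f)|\le3K$.

Lemma~\ref{generic} gives a cycle $Q\subset E$ of length $k-1\ge4$. Fix an edge $f=xy$ of $Q$, and let $\alpha=\alpha(f)$. By (a), replacing $f$ by $x\alpha,\alpha y$ gives a graph cycle of length $k$. We will extend the edges of $Q-f$, and whichever of $x\alpha,y\alpha$ are light, to edges of $H$, using distinct colors outside $V(Q)+\alpha$. This produces a mixed copy of $F$, contradicting~\eqref{nomixed}.

If $A\ne\emptyset$, then $x\alpha$ and $y\alpha$ are heavy because $f\subset U(A)$, and $\alpha$ is in no list. So we need only color $Q-f$, which is done as in Case 2.

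If $A=\emptyset$, then the lists have $\ell+1\ge3$ colors, and $x\alpha$ and $y\alpha$ are large. First give the light pairs $p\in\{x\alpha,y\alpha\}$ distinct colors from their sets $N(p)-f$. Each of these sets has at least two elements and lies in $Z(f)-\alpha$.

Next let $g=xy'$ be the other edge of $Q$ at $x$. If $x\alpha$ is heavy, it has received no color. If $x\alpha$ is light, then $\alpha\notin\Lambda(g)$, since otherwise $y'\in N(x\alpha)-f\subset Z(f)$, contrary to (a). Either way, at most two colors of $\Lambda(g)$ are unavailable, so we can color $g$. The same holds for the other edge $h$ of $Q$ at $y$. The two choices do not conflict, by (b), as $g\cap h=\emptyset$.

Every remaining edge of $Q-f$ is disjoint from $f$. By (b), its list avoids $Z(f)$ and meets only the lists of its two neighbors on $Q$. So these edges can be colored greedily.
\end{proof}

\subsection{Part II: Stability.}
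We now examine when the upper bound of Part I is nearly attained.

\begin{theorem}\label{stab}
If $|H|\ge(\ell-o(1))\binom n{r-1}$, then there is an $\ell$-set $L$ such that $N(f)=L$ for almost all $(r-1)$-sets $f$.
\end{theorem}

\begin{proof}
Call an $(r-1)$-set $f$ {\em regular} if $d(f)=\ell$ and $xv$ is heavy for all $x\in N(f)$ and $v\in f$.

\medskip
{\bf Claim 1.} {\em Almost all $(r-1)$-sets are regular.}

{\it Proof.} Let $t$ be the number of $(r-1)$-sets whose degree is not $\ell$. Then
\[
|H|-|H_0|+|H_2|=|H_1|+2|H_2|\le\sum_{f\text{ small}}d(f)\le\ell\binom n{r-1}-t.
\]
By Theorem~\ref{asym}, both $t$ and $|H_2|$ are $o(n^{r-1})$.

If $f$ has degree $\ell$ and is not regular, then there is an edge $e=f+x$ with $xv$ light for some $v\in f$. Each edge has $r$ sub-edges and $H_2$ is negligible, so it suffices to count such edges $e$ in $H_1$. The edge $e$ contains a vertex $z\in T(xv)$. The sub-edge $e-z$ contains $xv$, so it differs from $f$ and is therefore large. Choosing $e-z$, then the pair $xv$ inside it, and then $z$, we get at most $tr^2K=o(n^{r-1})$ edges. \hfill$\Box$

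\medskip
{\bf Claim 2.} {\em If $(f_1,f_2)$ is a uniformly random pair of $(r-1)$-sets with $|f_1\cap f_2|=1$, then $N(f_1)=N(f_2)$ with probability $1-o(1)$.}

{\it Proof.} Let $m=\ell+1$, except that $m=3$ if $F=C_4$. Take $f_1,f_2$ to be the first two edges of a uniformly random $(r-1)$-uniform path or cycle $f_1,\dots,f_m$ on $[n]$, according as $F$ is a path or a cycle. By Claim~1, with probability $1-o(1)$ every $f_i$ is regular and its $\ell$ neighbors lie outside $f_1\cup\dots\cup f_m$. Suppose this happens and $N(f_1)\ne N(f_2)$. We find a mixed copy of $F$, contradicting~\eqref{nomixed}.

Let $F\ne C_4$. The $\ell+1$ sets $N(f_i)$ have size $\ell$ and are not all equal, so they have distinct representatives $x_i$ by Hall's Theorem. The edges $f_i+x_i$ form a path or cycle of length $\ell+1$. Choose distinct $u_i,v_i\in f_i$ that include the vertices $f_i$ shares with the other members. Replacing $f_i+x_i$ by the heavy pairs $u_ix_i,x_iv_i$ increases the length by one. Do this for $k-\ell-1\le\ell+1$ values of $i$.

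Let $F=C_4$, and write $N(f_i)=\{x_i\}$. Since $x_1\ne x_2$, we may assume by symmetry that $x_3\ne x_2$. Let $u\in f_1\cap f_2$ and $v\in f_2\cap f_3$. If $x_1\ne x_3$, use the mixed cycle $f_1+x_1,\,ux_2,\,x_2v,\,f_3+x_3$. If $x_1=x_3$, use $x_1u,\,ux_2,\,x_2v,\,vx_1$. \hfill$\Box$

\medskip
Finally, take a uniformly random $(r-1)$-uniform path $g_1,g_2,g_3$. With probability $1-o(1)$, the set $g_1$ is regular and $N(g_1)=N(g_2)=N(g_3)$. As $(g_1,g_3)$ is a uniformly random pair of disjoint sets, some regular $g_1$ has the same neighborhood as almost all $(r-1)$-sets. Let $L=N(g_1)$.
\end{proof}

\subsection{Part III: Exact result.}
We begin with the construction. Let $|L|=\ell$, and let $B$ be an $\RR$-free $r$-graph on $[n]-L$. A copy of $F$ in $S_L^r(n)\cup B$ has at most $2\ell$ edges meeting $L$. So it has an edge in $B$ if $k$ is odd, and two edges in $B$ if $k$ is even. In the latter case the two edges form $P_2$ or $2P_1$. If $F=C_4$, they can be taken consecutive, because $L$ is a single vertex. In every case $B$ would contain a member of $\RR$, so $S_L^r(n)\cup B$ is $F$-free.

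Now let $H$ be extremal for $F$. Then $|H|\ge\binom nr-\binom{n-\ell}r$, so Theorem~\ref{stab} provides a set $L$. Let $M=S_L^r(n)-H$. Each member of $M$ has the form $f+x$ with $x\in L$ and $N(f)\ne L$, so $|M|=o(n^{r-1})$.

Put $D=\binom n{r-2}$. Call a vertex $v\notin L$ {\em good} if $d(vx)\ge D/4$ for every $x\in L$, and {\em bad} otherwise. Let $b$ be the number of bad vertices. By~\eqref{light}, every good vertex lies in $U(L)$.

\medskip
{\bf Claim 3.} {\em $b=o(n)$ and $|M|\ge\frac23bD$.}

{\it Proof.} Let $v$ be bad, and choose $x\in L$ with $d(vx)<D/4$. At least $\binom{n-2}{r-2}-D/4\ge D/2$ members of $M$ contain $v$. Thus $bD/2\le r|M|$, and $b=o(n)$. It follows that at least $\binom{n-\ell-b}{r-2}-D/4\ge\frac23D$ members of $M$ consist of $v$, $x$ and $r-2$ good vertices. Different bad vertices give different members. \hfill$\Box$

\medskip
In particular, $|U(L)|\ge K$. Let $B$ be the set of edges of $H-L$ with at least two good vertices, and let $B'$ be the set of its other edges. By Lemma~\ref{residual}, $B$ is $\RR$-free.

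\medskip
{\bf Claim 4.} {\em $|B'|\le(\frac12+o(1))bD$.}

{\it Proof.} If $r\ge4$, every member of $\partial B'$ has at least $r-2$ bad vertices. By Lemma~\ref{full} and Claim~3, $|B'|\le Kb^{r-2}n=o(1)\cdot bD$.

Let $r=3$, so that $D=n$. We show that the pairs of bad vertices with at least two good neighbors form a matching. If two such pairs intersect, they extend to a path of length two in $H-L$ with good ends $u$ and $v$. For even $k$, this contradicts Lemma~\ref{close} with $A=L$. For odd $k$, we have $\ell\ge2$; pick $x\in L$. Since $d(vx)\ge n/4$ and $b=o(n)$, there is a good vertex $w\ne u$ with $vxw\in H$. Adding this edge gives a path of length three with ends $u$ and $w$, contradicting Lemma~\ref{close} with $A=L-x$.

Hence at most $bn/2+b^2$ edges of $B'$ have a good vertex. By Lemma~\ref{full}, at most $Kb^2$ have none. The claim follows since $b=o(n)$. \hfill$\Box$

\medskip
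If $b>0$, Claims 3 and 4 give $|B'|<|M|$. If $b=0$, then $B'=\emptyset$. Therefore
\[
|H|=|S_L^r(n)|-|M|+|B'|+|B|\le\binom nr-\binom{n-\ell}r+\ex_r(n-\ell,\RR).
\]
Equality requires that $b=0$, that $M=B'=\emptyset$, and that $B$ is extremal for $\RR$ on $[n]-L$. Then $H=S_L^r(n)\cup B$, and Theorem~\ref{main} is proved. \hfill$\Box$

\end{document}
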